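# A short proof of Shchedryk's classification of matrix divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shchedryk classified the left divisors with prescribed Smith form of a matrix over an elementary divisor domain, and determined when Kazimirskii's unitriangular matrices list all of them. We give a short, self-contained proof. The key step is to construct the reducing matrix one row at a time without requiring it to be invertible. The problem is then linear, and invertibility is automatic. The same lemma gives the decomposition of GLₙ over Bézout domains of stable range 1.5, and Kazimirskii's theorem on monic divisors. A separate short argument shows that stable range 1.5 passes to n × n matrices for every n, extending Shchedryk's theorem for n = 2.

## 1. The theorem and earlier work

Unless stated otherwise, R is a commutative Bézout domain. We write (a, b) for a greatest common divisor, and call a, b *coprime* if aR + bR = R. The groups of lower and upper unitriangular n × n matrices are $U^-$ and $U^+$. We call B a *left divisor* of A if $A\in BM_n(R)$, and a *right associate* of A if $A\in B\,\mathrm{GL}_n(R)$.

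A *d-matrix* is a diagonal matrix in which each diagonal entry divides the next; zeros are allowed. Let $E=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_n)$ and $\Phi=\operatorname{diag}(\varphi_1,\dots,\varphi_n)$ be d-matrices. Write $\Phi\mid E$ if $\varphi_i\mid\varepsilon_i$ for all i. The *generating set* and the *Zelisko group* are

$$\mathbf L=\mathbf L(E,\Phi)=\{L\in \mathrm{GL}_n(R): LE\in\Phi M_n(R)\},$$

$$\mathbf G_\Phi=\{H\in \mathrm{GL}_n(R): H\Phi\in\Phi\,\mathrm{GL}_n(R)\}.$$

Directly from these definitions, $\mathbf G_\Phi\mathbf L\mathbf G_E=\mathbf L$. Put $f_{ij}=\varphi_i/(\varphi_i,\varepsilon_j)$, with $f_{ij}=1$ if $\varepsilon_j=0$.

Suppose that Φ is nonsingular and $\Phi\mid E$. For i > j, fix a complete residue system $K_{ij}$ modulo $(\varphi_i,\varepsilon_j)/\varphi_j$. The *Kazimirskii set* is

$$\mathbf V=\{V\in U^-: v_{ij}\in f_{ij}K_{ij}\text{ for all }i>j\}.$$

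**Theorem A (Shchedryk).** Let $A=P^{-1}EQ^{-1}$ with $P,Q\in\mathrm{GL}_n(R)$, and let Φ be a d-matrix. For $L\in\mathrm{GL}_n(R)$ put $B_L=(LP)^{-1}\Phi$.

1. The set **L** consists of the invertible L with $f_{ij}\mid l_{ij}$ for all i, j. It is nonempty if and only if $\Phi\mid E$. Also $\mathbf G_\Phi=\mathbf L(\Phi,\Phi)$.

2. Every matrix with Smith form Φ is a right associate of some $B_L$, and is then a left divisor of A if and only if $L\in\mathbf L$. The matrices $B_L$ and $B_{L'}$ are right associates if and only if $L'\in\mathbf G_\Phi L$. So the divisors with Smith form Φ, up to right associates, correspond to the cosets $\mathbf G_\Phi L\subseteq\mathbf L$.

3. Let $\Phi\mid E$ and $t=\operatorname{rank}\Phi$. There is only one such coset if and only if $(\varphi_t,\varepsilon_j)=\varphi_j$ for all j < t, and either t = n or $\operatorname{rank}E=t$.

4. Let Φ be nonsingular and $\Phi\mid E$. The divisors $B_V$, $V\in\mathbf V$, are pairwise non-associate. They represent all left divisors of A with Smith form Φ if and only if

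   **(∗)** for 2 ≤ i ≤ n, every divisor of $\varphi_i/\varphi_{i-1}$ that is coprime to $f_{i,i-1}$ is a unit.

An elementary divisor domain is Bézout, and every square matrix over it has the form $P^{-1}EQ^{-1}$. Thus the theorem applies to all these matrices, including singular ones.

**Earlier work.** The classification problem was proposed by Borevich [5] and treated by Shchedryk in [2] and in the monograph [1]. The monograph does not label any one result as its main theorem. Theorem A is the classification that its preface sets as the goal. It comprises Theorems 2.7, 4.1–4.6, 5.1, 5.6–5.8 and Property 4.9 of [1]. Sections 4 and 5 below also prove the monograph's principal theorems on stable range (2.14, 2.20, 5.5; see [3, 4]) and on monic divisors (5.16; see [6, 7]). Its results on minors, greatest common divisors and Φ-skeletons are not treated here.

I know of no simpler proofs than those in [1]. The papers [8, 9, 10] quote several of these results without reproving them.

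**What is new.** Parts 1–3 of Theorem A follow quickly from the definitions, and our arguments for them condense those of [1]. The substance is in part 4.

In [1], the reducing matrix for part 4 is built as a product of elements of $\mathbf G_\Phi$. Each step of an induction on n needs a nested gcd calculation and the completion of a unimodular row to an invertible matrix of special shape (Lemmas 5.2 and 5.4, Theorem 1.1). Necessity uses auxiliary invariants and the uniqueness of Hermite forms (Lemma 3.5, Theorem 1.5). Two more inductions on n give the existence and uniqueness of reduced representatives (Lemma 5.3, Theorem 5.6).

Here the rows of the reducing matrix are chosen independently of each other, using the single module identity (2) below. No row completion, Hermite form or induction on the matrix size is needed for Theorem A. The criterion obtained, Lemma 1, is a version of [1, Theorem 2.8] over an arbitrary commutative ring. The new points are its linear proof and the deduction of part 4 from it. The proofs of Lemma 3 and Theorem C are also new, as is, to my knowledge, the case n > 2 of Theorem B(iv).

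No result of the cited works is assumed.

## 2. The key lemma

For an n × n matrix X, let $X_{[i]}$ be its submatrix on rows and columns i, …, n.

**Lemma 1.** Let R be any commutative ring and $q_2,\dots,q_n\in R$. Put

$$S=\{H\in M_n(R): q_{j+1}\cdots q_i\mid h_{ij}\text{ for all }i>j\}.$$

For $L\in\mathrm{GL}_n(R)$, the following are equivalent:

(a) $HL\in U^-$ for some $H\in S$;

(b) $L_{[i]}$ is invertible modulo $q_i$ for 2 ≤ i ≤ n.

Any H as in (a) is invertible.

*Proof.* Assume (a). Then $\det H\det L=1$, so H is invertible. Modulo $q_i$, the entries $h_{ab}$ with a ≥ i > b vanish. Hence $H_{[i]}L_{[i]}\equiv(HL)_{[i]}$, and the right side has determinant 1. This gives (b).

Assume (b). Let $F_i$ be the module of rows allowed as the i-th row of a matrix in S. With $e_1,\dots,e_n$ the standard rows,

$$F_1=R^n,\qquad F_i=q_iF_{i-1}+Re_i+\dots+Re_n.\tag{1}$$

Let $\pi_i$ delete the first i − 1 coordinates of a row. We claim that $\pi_i(F_iL)=R^{n-i+1}$. For i = 1 this holds because L is invertible. If it holds for i − 1, then also $\pi_i(F_{i-1}L)=R^{n-i+1}$. So (1) and (b) give

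$$\pi_i(F_iL)=q_iR^{n-i+1}+R^{n-i+1}L_{[i]}=R^{n-i+1}.\tag{2}$$

For each i, choose $h_i\in F_i$ with $\pi_i(h_iL)=(1,0,\dots,0)$. The matrix with rows $h_1,\dots,h_n$ satisfies (a). ∎

## 3. Proof of Theorem A

**Part 1.** The condition $LE\in\Phi M_n(R)$ says that $\varphi_i\mid l_{ij}\varepsilon_j$ for all i, j. The description of **L** follows, because

$$f_{ij}R=\{x\in R:\varphi_i\mid x\varepsilon_j\}.$$

This formula also shows that

$$f_{ij}\mid f_{ab}\qquad\text{whenever }a\ge i\text{ and }b\le j.\tag{3}$$

Every term of det L contains an entry $l_{ab}$ with a ≥ i ≥ b, since the first i columns cannot all be matched with the first i − 1 rows. So if $L\in\mathbf L$, then $f_{ii}$ divides the unit det L, and $\varphi_i\mid\varepsilon_i$. Conversely, if $\Phi\mid E$, then $f_{ij}$ is a unit for i ≤ j, and $U^+\subseteq\mathbf L$.

Clearly $\mathbf G_\Phi\subseteq\mathbf L(\Phi,\Phi)$. For the reverse inclusion, write $\Phi=\Phi_0\oplus0$ with $\Phi_0$ nonsingular. Any $H\in\mathbf L(\Phi,\Phi)$ is block upper triangular, and its first diagonal block satisfies $H_0\Phi_0=\Phi_0Z$ for some Z. Then $\det Z=\det H_0$ is a unit, and $H\Phi=\Phi(Z\oplus I)$.

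**Part 2.** The first assertion holds because LP runs through $\mathrm{GL}_n(R)$ as L does. Multiplication by LP turns $A\in B_LM_n(R)$ into $LE\in\Phi M_n(R)$. Multiplication by L′P turns $B_L\in B_{L'}\mathrm{GL}_n(R)$ into $L'L^{-1}\in\mathbf G_\Phi$.

**Part 3.** There is one coset exactly when $\mathbf L(E,\Phi)=\mathbf L(\Phi,\Phi)$. By part 1, tested on elementary matrices, this means that

$$\varphi_i\mid x\varepsilon_j\iff\varphi_i\mid x\varphi_j\qquad(i>j,\ x\in R).$$

For i ≤ t this says $(\varphi_i,\varepsilon_j)=\varphi_j$. The case i = t implies the others, since $\varphi_j\mid(\varphi_i,\varepsilon_j)\mid(\varphi_t,\varepsilon_j)$. For i > t, which occurs only if t < n, it says that $\varepsilon_j\ne0$ for j ≤ t, that is, $\operatorname{rank}E=t$.

**Part 4.** Put $q_i=\varphi_i/\varphi_{i-1}$. The set S of Lemma 1 is now $\{H:H\Phi\in\Phi M_n(R)\}$. By part 1, $\mathbf G_\Phi=S\cap\mathrm{GL}_n(R)$ and $\mathbf V\subseteq\mathbf L$.

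**Lemma 2.** Let $L\in\mathbf L$. The coset $\mathbf G_\Phi L$ contains at most one element of **V**. It contains one if and only if $\det L_{[i]}$ is coprime to $q_i$ for 2 ≤ i ≤ n.

*Proof.* By Lemma 1, the condition says that the coset contains some $W\in U^-$. It remains to show that $\mathbf G_\Phi W$ then contains exactly one element of **V**.

The set $f_{ij}K_{ij}$ represents each multiple of $f_{ij}$ exactly once modulo $\varphi_i/\varphi_j$. Extend it to a complete residue system $T_{ij}$. Since $\mathbf G_\Phi W\subseteq\mathbf L$, a matrix HW with $H\in\mathbf G_\Phi$ lies in **V** exactly when $H\in U^-$ and

$$(HW)_{ij}=h_{ij}+\sum_{j<k\le i}h_{ik}w_{kj}\in T_{ij}\qquad(i>j).$$

Here $h_{ii}=1$, and $h_{ij}$ may be any multiple of $\varphi_i/\varphi_j$. For each i, these conditions therefore have a unique solution, found in the order j = i − 1, …, 1. ∎

By part 2 and Lemma 2, the $B_V$ are pairwise non-associate. Write $f_i=f_{i,i-1}$.

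Assume (∗), and let $L\in\mathbf L$. By (3), L is block upper triangular modulo $f_i$, with last diagonal block $L_{[i]}$. Hence $\det L_{[i]}$ is coprime to $f_i$. So $(\det L_{[i]},q_i)$ is a divisor of $q_i$ coprime to $f_i$, and is a unit by (∗). By Lemma 2, $\mathbf G_\Phi L$ meets **V**.

Conversely, suppose that every coset in **L** meets **V**. Let $\delta\mid q_i$ and $u\delta+vf_i=1$. As in [1], consider

$$L=I_{i-2}\oplus\begin{pmatrix}u&-v\\ f_i&\delta\end{pmatrix}\oplus I_{n-i}\in\mathbf L.$$

By Lemma 2, $\det L_{[i]}=\delta$ is coprime to its multiple $q_i$, so it is a unit. This proves Theorem A. ∎

## 4. Stable range 1.5

A ring Λ, not necessarily commutative, has *stable range 1.5* if, whenever aΛ + bΛ + cΛ = Λ and c ≠ 0, there is r ∈ Λ with (a + br)Λ + cΛ = Λ.

**Theorem B.** For a commutative Bézout domain R and any fixed n ≥ 2, the following are equivalent:

(i) R has stable range 1.5;

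(ii) $\mathbf L=\mathbf G_\Phi\mathbf V U^+$ for all d-matrices $\Phi\mid E$ with Φ nonsingular;

(iii) $\mathrm{GL}_n(R)=\mathbf G_\Phi U^-U^+$ for all nonsingular d-matrices Φ;

(iv) $M_n(R)$ has stable range 1.5.

In [1, §2.8], (i) ⇔ (iv) is proved for n = 2. That proof is a case analysis based on Smith forms of left greatest common divisors, and it quotes a theorem on Smith forms of products. Lemma 3 below replaces this analysis.

We use one elementary fact. Any a, b ∈ R can be written as

$$a=da_1,\qquad b=db_1,\qquad a_1u+b_1v=1.\tag{4}$$

The invertible matrix $\begin{pmatrix}u&-b_1\\ v&a_1\end{pmatrix}$ takes the row with entries a, b to the row with entries d, 0. By repetition, invertible column operations reduce any row to (d, 0, …, 0), where d is the gcd of its entries. The transposed statement holds for columns.

**(i) ⇒ (ii).** By (i), the ring $\bar R=R/\varphi_nR$ has stable range one: if a, b generate $\bar R$, then some a + br is a unit. We claim that for each $L\in\mathrm{GL}_n(\bar R)$ there is an upper unitriangular U such that all $(LU)_{[i]}$ are invertible. This is the classical Gauss decomposition (see [11, 12]), and we include its proof.

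The case n = 1 is trivial. For n > 1, write $\sum_jl_{nj}x_j=1$ and put $b=\sum_{j<n}l_{nj}x_j$. Some $l_{nn}+br$ is a unit. So, by adding multiples of earlier columns to the last one, we may assume that $l_{nn}$ is a unit. Left multiplication by an upper unitriangular matrix changes none of the minors $\det(LU)_{[i]}$. We may therefore also clear the last column above $l_{nn}$. The upper left block of size n − 1 is now invertible. Induction gives a matrix U′ for this block, and we take U = U′ ⊕ 1.

Now let $L\in\mathbf L$. Apply the claim modulo $\varphi_n$, and lift U to $U^+$. Since $U^+\subseteq\mathbf G_E$, we have $LU\in\mathbf L$. Since $q_i\mid\varphi_n$, Lemma 2 gives $LU\in\mathbf G_\Phi\mathbf V$. The reverse inclusion in (ii) follows from $\mathbf G_\Phi\mathbf L\mathbf G_E=\mathbf L$.

**(ii) ⇒ (iii).** Take $E=\varphi_nI$. Then $\mathbf L=\mathrm{GL}_n(R)$.

**(iii) ⇒ (i).** Let aR + bR + cR = R with c ≠ 0, and use (4). Then d is coprime to c. Following [1], take

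$$\Phi=\operatorname{diag}(1,\dots,1,c),\qquad L=I_{n-2}\oplus\begin{pmatrix}u&-v\\ b_1&a_1\end{pmatrix}.$$

By (iii) and Lemma 1, there is $U\in U^+$ with $(LU)_{nn}$ coprime to c. This entry has the form $a_1+b_1r$. Hence $a+br=d(a_1+b_1r)$ is coprime to c.

For (iv) we lift generators, in the spirit of Gaschütz's lemma [13].

**Lemma 3.** Assume (i), and let n ≥ 1. Let $A\in M_n(R)$, let $N\subseteq R^n$ be a submodule of columns with $AR^n+N=R^n$, and let $0\ne z\in R^n$. Then there is a matrix W with columns in N such that $(A+W)R^n+zR=R^n$.

*Proof.* For n = 1, choose b ∈ N with AR + bR = R, and apply (i) to A, b, z.

Let n ≥ 2. We may change the basis of $R^n$, multiply A on the right by an invertible matrix, and add elements of N to the columns of A. None of these operations changes the hypothesis or the conclusion.

Choose a basis in which z has first coordinate 0. Reduce the first row of A to (d, 0, …, 0). By hypothesis, some w ∈ N has first coordinate coprime to d. Add w to the second column of A, and then reduce the first row to (1, 0, …, 0).

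The first column y of A now has first coordinate 1. So $R^n/yR$ is free of rank n − 1, and z has nonzero image in it. Apply the induction hypothesis to the images of N, z and the other n − 1 columns. Lift the resulting corrections to N, and leave y unchanged. ∎

**(i) ⇒ (iv).** A list of n × n matrices generates $M_n(R)$ as a right ideal exactly when its columns together generate $R^n$. Let A, B, C be such a list, with C ≠ 0. Apply Lemma 3 with $N=BR^n+CR^n$ and with z a nonzero column of C. Write W = BT + CT′. The columns of A + BT + CT′ together with z generate $R^n$. Hence so do the columns of A + BT and C.

**(iv) ⇒ (i).** Let aR + bR + cR = R with c ≠ 0. As in [1], apply (iv) to

$$A=I_{n-1}\oplus(a),\qquad B=0\oplus(b),\qquad C=0\oplus(c).$$

Some A + BT is invertible modulo c, and its determinant is $a+bt_{nn}$. This proves Theorem B. ∎

## 5. Monic divisors

Let R = F[x], where F is an infinite field. A polynomial matrix is *monic* if its leading coefficient is I. Keep the notation of Theorem A, with Φ nonsingular, $\Phi\mid E$ and deg det Φ = nr.

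Take $K_{ij}$ to be the polynomials of degree less than $\deg\bigl((\varphi_i,\varepsilon_j)/\varphi_j\bigr)$. Let V(κ) be the generic member of **V**, in which the coefficients κ of these polynomials are independent indeterminates. This is Kazimirskii's *determining matrix*.

**Theorem C.** The matrix A has a monic left divisor with Smith form Φ if and only if $B_{V(\kappa)}$ has a monic right associate over F(κ)[x].

For F algebraically closed of characteristic zero, this is Kazimirskii's theorem [6], in the form of [1, Theorem 5.16]. Infinite fields were treated by Romaniv [7]. Applying Lemma 1 over $R/\varphi_nR$ lets us avoid the analysis of minors in [1, §5.6].

*Proof.* For a field F′ ⊇ F and $X\in M_n(F'[x])$, consider the linear map

$$\{y\in F'[x]^n:\deg y<r\}\longrightarrow F'[x]^n/\Phi F'[x]^n,\qquad y\mapsto XPy.$$

Both spaces have dimension nr. Let D(X) be the determinant of this map in the monomial bases. It is a polynomial over F in the coefficients of X.

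*For invertible L, the matrix $B_L$ has a monic right associate if and only if D(L) ≠ 0.* Indeed, D(L) ≠ 0 says that the columns of degree less than r form a complement to $B_LF'[x]^n$. If there is a monic associate, it has degree r, and this follows by division with remainder. Conversely, subtract from the columns of $x^rI$ their components in this complement. The result is a monic matrix $B_LZ$ of degree r. Comparing the degrees of determinants shows that Z is invertible.

Since F is infinite, D(V(κ)) ≠ 0 exactly when D is nonzero somewhere on **V**. By Theorem A(2), A has the required divisor exactly when D is nonzero somewhere on **L**. As $\mathbf V\subseteq\mathbf L$, it remains to pass from $L\in\mathbf L$ with D(L) ≠ 0 to such an element of **V**.

Put $L_s=(1-s)I+sL$, so that $L_sE\in\Phi M_n(R)$. The polynomial $D(L_s)$ in s is nonzero at s = 1. For each root α of $\varphi_n$ in an algebraic closure and each 1 ≤ i ≤ n, the polynomial $\det L_s(\alpha)_{[i]}$ is nonzero at s = 0. Choose s ∈ F at which none of these finitely many polynomials vanishes. Then $L_s$ and all its blocks $(L_s)_{[i]}$ are invertible modulo $\varphi_n$.

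Apply Lemma 1 over $R/\varphi_nR$ and lift the result to R. We obtain H and $W\in U^-$ with

$$H\Phi\in\Phi M_n(R),\qquad HL_s\equiv W\pmod{\varphi_n}.$$

Since $\varphi_nM_n(R)\subseteq\Phi M_n(R)$, it follows that $W\in\mathbf L$. The matrix H is invertible modulo $\varphi_n$. It therefore induces a surjective, hence bijective, endomorphism of the finite-dimensional space $R^n/\Phi R^n$. Thus D(W) ≠ 0.

By Lemma 2, $B_W$ is a right associate of some $B_V$ with $V\in\mathbf V$. Then D(V) ≠ 0. ∎
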